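\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\QP}{\mathbb{QP}}
\newcommand{\ph}{\mathrm{ph}}

\title{Existence of rational projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $d$ and all sufficiently large $n$, we decide whether
$\Q[x]/(x^{n+1})$ with $|x|=d$ is the rational cohomology ring of a closed
simply connected smooth manifold. For $d=6,8,12,16$ we decide this for every $n$.
In particular, the octonionic projective $n$-space has a smooth rational
analog for all $n$.
\end{abstract}

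\maketitle

\section{Introduction}

For $n\geq 2$, the ring $\Z[x]/(x^{n+1})$ is the cohomology of a space only when
it is that of $\mathbb{CP}^n$, $\mathbb{HP}^n$ or the Cayley plane. This follows
from Steenrod operations and Adams' theorem on the Hopf invariant ([A]).
Over $\Q$ there is no such restriction on spaces, but there are restrictions on
smooth manifolds.

Let $d$ be a positive even integer. A \emph{rational projective space} $\QP^n_d$
is a closed simply connected smooth manifold with rational cohomology ring
$\Q[x]/(x^{n+1})$, $|x|=d$. Those which are biquotients or have cohomogeneity one
are classified in [KZ] and [DK]. We are concerned with the question of which
pairs $(n,d)$ occur at all.

For odd $n$ there is no middle cohomology, and a $\QP^n_d$ always exists by the
rational surgery of Barge and Sullivan ([B], [Sul]). For even $n$ the signature
is $\pm1$, and the signature theorem becomes a Diophantine equation involving
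Bernoulli numbers. Su found a rational projective plane of dimension $32$ ([Su]).
Fowler and Su showed that the dimension of a plane, if greater than $8$, has the
form $8(2^a+2^b)$. They also took up the existence of rational octonionic
projective spaces $\QP^n_8$, and obtained them for $n$ odd and $n=4$ ([FS]).
Kennard and Su found planes of dimensions $128$ and $256$, and observed that a
$\QP^2_{rd}$ gives rise to a $\QP^{2r}_d$ ([KS]). As far as we know, the finitely
many pairs obtained in this way were the only ones known to occur with $n$ even
and $d>4$. In all of them $d$ is a power of $2$.

In this paper we solve the existence problem for each $d$ and all but finitely
many $n$. Let $\alpha(i)$ be the number of ones in the binary expansion of $i$,
and put
$$
w(d)=\min\{\alpha(jd): j\geq1\}.
$$
We prove in Theorem \ref{main} that a $\QP^n_d$ with $n$ even can exist only if
\begin{equation}\label{cond}
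2^{w(d)-1}\mid n \ \text{ when } d\equiv 0 \ (\mathrm{mod}\ 4), \qquad
2^{w(d)}\mid n \ \text{ when } d\equiv 2 \ (\mathrm{mod}\ 4),
\end{equation}
and that this condition is sufficient once $n$ is large in terms of $d$.
In Theorem \ref{small} we treat all $n$ for four values of $d$. The spaces
$\QP^n_8$ and $\QP^n_{16}$ always exist, $\QP^n_{12}$ exists unless $n=2$, and
$\QP^n_6$ exists exactly when $n$ is odd or is a multiple of $4$ other than $4$.
We do not settle the case of planes.

We work one prime at a time. Condition (\ref{cond}) comes from the prime $2$.
An odd prime causes difficulty when it divides many coefficients of the
logarithm of the $L$-class. For a fixed odd prime we overcome this with the
theorem of Ferrero and Washington. For primes which are large compared to $d$
we use a multiplicity estimate for exponential polynomials, followed by Weil's
bound for character sums.

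Section 2 recalls rational surgery and reduces the problem to local ones.
The prime $2$ is treated in Section 3 and the odd primes in Section 4.
The two theorems are deduced in Section 5.

\section{The rational surgery construction}

Write the total Pontryagin class formally as $\prod_a(1+x_a^2)$, and put
$\ph_i=\frac{2}{(2i)!}\sum_a x_a^{2i}$. The classes $\ph_i$ freely generate
$\Q[p_1,p_2,\dots]$. Hirzebruch's $L$-class is
\begin{equation}\label{L}
L=\prod_a\frac{x_a}{\tanh x_a}=\exp\sum_{i\geq1}\ell_i\,\ph_i,
\qquad
\ell_i=2^{2i}(2^{2i-1}-1)\frac{B_{2i}}{2i},
\end{equation}
where $B_2=1/6$, $B_4=-1/30,\dots$ are the Bernoulli numbers. Let $e_r$ be the
$r$-th elementary symmetric function of the series $e^{x_a}+e^{-x_a}-2$.
It equals $p_r$ plus terms of higher degree.

Our starting point, as in [Su], [FS] and [KS], is the following pair of results.

\begin{prop}{\rm ([B], [Sul, Theorem 13.2])}\label{BS}
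Let $\mathcal H$ be a rational Poincar\'e duality algebra of formal dimension
$4N\geq8$ with $\mathcal H^1=0$. Fix classes $p_i\in \mathcal H^{4i}$ and an
isomorphism $\int:\mathcal H^{4N}\to\Q$. Suppose that the numbers
$\int p_{i_1}\cdots p_{i_r}$ are the Pontryagin numbers of a closed oriented
smooth manifold, that the form on $\mathcal H^{2N}$ is equivalent over $\Q$ to a
diagonal form with entries $\pm1$, and that its signature is $\int L$.
Then these data are the rational cohomology, Pontryagin classes and fundamental
class of a closed simply connected smooth manifold.
\end{prop}

\begin{prop}{\rm ([St])}\label{Stong}
Rational numbers $\int p_{i_1}\cdots p_{i_r}$ are the Pontryagin numbers of a
closed oriented smooth manifold if and only if they are integers and
$\int zL\in\Z[1/2]$ for every $z\in\Z[e_1,e_2,\dots]$.
\end{prop}

From now on $n$ is even and $\mathcal H=\Q[x]/(x^{n+1})$. Put
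\begin{equation}\label{km}
(k,m,y)=
\begin{cases}
(d/4,\ n,\ x) & \text{if } d\equiv0 \pmod 4,\\
(d/2,\ n/2,\ x^2) & \text{if } d\equiv2 \pmod 4.
\end{cases}
\end{equation}
The formal dimension is $4km$, and the part of $\mathcal H$ in degrees divisible
by $4$ is $\Q[y]/(y^{m+1})$ with $|y|=4k$. We write $[y^m]$ for the coefficient
of $y^m$. Scalars $\varepsilon\neq0$ and $t_1,\dots,t_m$ determine Pontryagin
classes and a fundamental class by
\begin{equation}\label{data}
\ph_{kj}=t_jy^j,\qquad \ph_i=0 \ \text{ for } k\nmid i,\qquad
\int c=\varepsilon^2\,[y^m]\,c.
\end{equation}
For a prime $p$, we call
$(\varepsilon,t_1,\dots,t_m)\in\Q_p^\times\times\Q_p^m$ a \emph{$p$-solution} if
$\int L=1$ and the following integrality condition holds:
\begin{itemize}
\item for $p=2$, all Pontryagin numbers lie in $\Z_2$;
\item for odd $p$, we have $\int zL\in\Z_p$ for all monomials $z$ in the $e_r$.
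\end{itemize}
Only finitely many monomials $z$ give a nonzero integral. Those of top degree
give the Pontryagin numbers, which are therefore $p$-integral in both cases.

\begin{prop}\label{global}
Let $km\geq2$. A $\QP^n_d$ exists if and only if there is a $p$-solution for
every prime $p$.
\end{prop}

\begin{proof}
The integral intersection form of a $\QP^n_d$ is unimodular of rank one. Choose
the orientation for which it is positive. Then the signature is $1$ and
$\int x^n$ is a nonzero rational square. By Proposition \ref{Stong} we obtain a
rational point which is a $p$-solution for all $p$. Conversely, such a rational
point gives a $\QP^n_d$ by Propositions \ref{BS} and \ref{Stong}, since the form
on the middle cohomology is $\langle\varepsilon^2\rangle\cong\langle1\rangle$.

It remains to find a rational point from the $p$-solutions. Every characteristic
number has the form $c\,\varepsilon^2t_m+\varepsilon^2f(t_1,\dots,t_{m-1})$,
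with $c\in\Q$ and $f$ a rational polynomial. For $\int L$ we have
$c=\ell_{km}\neq0$. Use the equation $\int L=1$ to eliminate $\varepsilon^2t_m$.
The numbers in the integrality conditions then become finitely many rational
polynomials in $(\varepsilon,t_1,\dots,t_{m-1})$. Let $S$ consist of $2$ and the
primes dividing the denominators of their coefficients. For $p\in S$, the
$p$-solutions form a nonempty open subset of $\Q_p^m$ in these coordinates.
Since $\Z[S^{-1}]$ is dense in $\prod_{p\in S}\Q_p$, some point of
$\Z[S^{-1}]^m$ lies in all these open sets. For $p\notin S$ the integrality
condition holds automatically at this point.
\end{proof}

For $m=2$, the reduction to congruences is the quadratic residue criterion of [KS].

\section{The semigroup $\Sigma_k$}

In this section we study $2$-solutions. For odd $j\geq1$ put
\begin{equation}
g_j=2^{\alpha(kj)-1}j,
\end{equation}
and let $\Sigma_k$ be the set of all finite sums of the $g_j$, with repetitions
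allowed and with $0$ included.

Let $\mathcal W$ be the multiplicative group $1+y\Z_2[[y]]$. Define the ghost
components of $G\in\mathcal W$ by $\log G=\sum_j G^{(j)}y^j/j$. Writing
$G=\prod_i(1-a_iy^i)^{-1}$ with $a_i\in\Z_2$, we get
$G^{(j)}=\sum_{i\mid j}ia_i^{j/i}$, and hence Dwork's congruences
$G^{(2j)}\equiv G^{(j)}\pmod{2j\Z_2}$. So for odd $j$ the limit
$c_j(G)=\lim_r G^{(2^rj)}$ exists, and
$G^{(2^rj)}\equiv c_j(G)\pmod{2^{r+1}}$.

Let $E(y)=\exp\sum_{r\geq0}y^{2^r}/2^r=1+y+\cdots$ be the Artin--Hasse
exponential, which lies in $\mathcal W$ ([Ko, Chapter IV]). Then
\begin{equation}\label{AH}
G\equiv\prod_{j\ \mathrm{odd}}E(y^j)^{c_j(G)/j}\pmod 2.
\end{equation}
Indeed, the right side has ghost component $c_j(G)$ at each index $2^rj$.
The quotient of the two sides is therefore $\exp(2f)$ with $f\in y\Z_2[[y]]$,
and this is $1$ modulo $2$.

Now think of $P=1+P_1y+P_2y^2+\cdots$ as a total Pontryagin class, with
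$p_{kj}=P_jy^j$, and let $L(P)$ be its $L$-class. The coefficient
$2^{2i}B_{2i}/(2i)!$ of $x/\tanh x$ has $2$-adic valuation $\alpha(i)-1\geq0$
for $i\geq1$. Thus the $L$-polynomials have $2$-integral coefficients, and
$P\mapsto L(P)$ is an endomorphism of $\mathcal W$. By (\ref{L}) and Newton's
identities,
$$
L(P)^{(j)}=\mu_jP^{(j)},\qquad
\mu_j=\frac{2^{2kj}(2^{2kj-1}-1)\,|B_{2kj}|}{(2kj)!}.
$$
Taking $P=(1-y)^{-1}$ shows that $\mu_{2^rj}$ converges as $r\to\infty$.
All terms of this sequence have valuation $\alpha(kj)-1$, so the limit does too.
Since $E(y^j)^{2^a}\equiv E(y^{2^aj})\pmod 2$, formula (\ref{AH}) gives two facts.
First,
\begin{equation}\label{supp}
L(P)\bmod 2 \ \text{ involves only powers } y^i \text{ with } i\in\Sigma_k
\qquad (P\in\mathcal W).
\end{equation}
Second, for odd $j$ the series $G_j=L(E(y^j))$ satisfies
\begin{equation}\label{Gj}
G_j\equiv1+y^{g_j}+\text{higher terms}\pmod2.
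\end{equation}

\begin{prop}\label{nec}
If there is a $2$-solution, then $m\in\Sigma_k$.
\end{prop}

\begin{proof}
Let $C(y)=L(1+y)$. For indeterminates $\xi_1,\dots,\xi_m$ and
$P=\prod_i(1+\xi_iy)$, we have $L(P)=\prod_iC(\xi_iy)$. If $m\notin\Sigma_k$,
the coefficient of $y^m$ in this product vanishes modulo $2$ by (\ref{supp}).
The elementary symmetric functions are algebraically independent over $\F_2$.
Hence $[y^m]L(P)$, as a polynomial in $P_1,\dots,P_m$, has all its coefficients
in $2\Z_2$. If the Pontryagin numbers lie in $\Z_2$, this forces
$\int L\in2\Z_2$.
\end{proof}

\begin{prop}\label{two}
Suppose that some number $h=2^ag_j$, with $a\geq0$ and $j$ odd, satisfies
$m/2<h\leq m$ and $m-h\in\Sigma_k$. Then there is a $2$-solution.
\end{prop}

\begin{proof}
We compute modulo $y^{m+1}$. Let $V=G_j^{2^a}$. By (\ref{Gj}) we have
$V\equiv1+A\pmod2$ for an integral polynomial $A=y^h+\text{higher terms}$.
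Since $2h>m$, we have $A^2=0$. Repeated squaring gives
\begin{equation}\label{V}
V^{2^r}\equiv1+2^rA\pmod{2^{r+1}}\qquad(r\geq0).
\end{equation}
Write $m-h=\sum_i r_ig_i$. Then $A\prod_i(G_i-1)^{r_i}\equiv y^m\pmod2$.
Expanding the left side, we find a product $G$ of powers of the $G_i$ for which
$[y^m]AG$ is a unit.

Put $f(z)=[y^m]GV^z$ for integers $z\geq0$. As $AV\equiv A\pmod 2$,
formula (\ref{V}) gives
$$
f(z+2^r)\equiv f(z)+2^r\pmod{2^{r+1}}.
$$
Using this with $r=0,1,2$ in turn, we find $z$ with $f(z)\equiv1\pmod8$.
So $f(z)=\varepsilon^{-2}$ for some $\varepsilon\in\Z_2^\times$. Finally
$GV^z=L(P)$ for some $P\in\mathcal W$. This total Pontryagin class and this
$\varepsilon$ form a $2$-solution.
\end{proof}

\section{Solutions at odd primes}

Let $p$ be an odd prime. We first put the integrality condition in a usable form.
The binomial expansion of $(e^{x/2}-e^{-x/2})^{2r}$ gives
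$$
\sum_a(e^{x_a}+e^{-x_a}-2)^r
=\sum_{i\geq1}\ph_i\sum_{b=1}^r(-1)^{r-b}\binom{2r}{r-b}b^{2i}.
$$
Consequently $\sum_{r\geq0}e_rv^r=\exp\sum_i Q_i(v)\,\ph_i$, where
\begin{equation}\label{Q}
Q_i(v)=\sum_{r\geq1}v^r\sum_{b=1}^r(-1)^{b-1}\,
\frac br\binom{2r}{r-b}\,b^{2i-1}.
\end{equation}
The numbers $\frac br\binom{2r}{r-b}=\binom{2r-1}{r-b}-\binom{2r-1}{r-b-1}$ are
integers. Put
$$
R=\Z_p[[v_1,\dots,v_{km}]],\qquad
\Lambda_j=\ell_{kj}+\sum_{a=1}^{km}Q_{kj}(v_a)\ \in\ \ell_{kj}+R.
$$
A monomial $z$ in the $e_r$ with more than $km$ factors has $\int zL=0$.
The remaining numbers $\int zL$ are the coefficients of
\begin{equation}\label{Phi}
\Phi=\varepsilon^2\,[y^m]\exp\sum_{j=1}^m t_j\Lambda_jy^j.
\end{equation}
So we have a $p$-solution exactly when $\Phi$ lies in $R$ and has constant term $1$.

Call a positive integer $j$ \emph{bad} (for $p$) if $\ell_{kj}\in p\Z_p$, and
\emph{good} otherwise. If $p-1$ divides $2kj$, then $j$ is good, because
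$2^{2kj-1}-1\equiv-1/2\pmod p$ and $B_{2kj}$ has valuation $-1$ by the theorem
of von Staudt and Clausen. For good $j$, the series
$U_j=\Lambda_j/\ell_{kj}$ lies in $R$ and has constant term $1$. Up to a
$p$-adic unit, it records the characteristic numbers of the almost parallelizable
$4kj$-manifold of Milnor and Kervaire ([MK]). We write $u_j=\ell_{kj}t_j$, so that
$t_j\Lambda_j=u_jU_j$. In each construction below, the $t_j$ which are not
mentioned are zero.

\begin{lemma}\label{large}
Suppose that $j$ is good, $m/2<j\leq m$, and $m-j$ is zero or a multiple of a
good integer $i$. Then there is a $p$-solution.
\end{lemma}

\begin{proof}
Take $\varepsilon=1$. If $j=m$, take $u_m=1$. Otherwise write $m=j+ri$ and use
only $u_i$ and $u_j$. Then
$$
\Phi=\frac{u_ju_i^r}{r!}\,U_jU_i^r+c\,U_i^{m/i},
\qquad c=\frac{u_i^{m/i}}{(m/i)!},
$$
where the second term is omitted, and $c=0$, if $i\nmid m$. Choose $u_i\neq0$ so
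small that $c\in\Z_p$. Then choose $u_j$ so that the first coefficient is $1-c$.
\end{proof}

The next result needs no information on which integers are good. It uses
$p$-adic zeta functions. Let $\gamma=1+p$, and let $s$ run over the positive
integers in a fixed even residue class modulo $p-1$. A function of $s$ is an
\emph{Iwasawa function} if it equals $F(\gamma^s-1)$ for some $F\in\Z_p[[X]]$.
For example, $b^s$ is one if $p\nmid b$. Its series is a root of unity times
$(1+X)^a$, where $a=\log_p b/\log_p\gamma$. Put
$$
\beta(s)=(1-p^{s-1})B_s/s.
$$

\begin{prop}{\rm ([Se, Th\'eor\`eme 16], [FW]; see also [Wa, Chapter 7])}\label{zeta}
On the zero class modulo $p-1$, the function $1/\beta(s)$ is an Iwasawa function.
On every other even class, $\beta(s)$ is an Iwasawa function whose power series
is not divisible by $p$.
\end{prop}

The last assertion is the theorem of Ferrero and Washington.

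\begin{prop}\label{fixed}
For fixed $k$ and a fixed odd prime $p$, there is a $p$-solution for all
sufficiently large $m$.
\end{prop}

\begin{proof}
Let $h=(p-1)/2$. We may fix the class of $m$ modulo $h$. If $p-1$ divides $2km$,
then $m$ is good and Lemma \ref{large} applies. Assume that it does not.

On each class, $2^s(2^{s-1}-1)$ is an Iwasawa function. Its series is nonzero
modulo $p$, because $\log_p2\neq0$ and $(1+X)^a$ is nonconstant modulo $p$ for
$a\neq0$. On the zero class its constant term is $-1/2$, so the series is a unit.
By Proposition \ref{zeta} there are $F_0,F\in\Z_p[[X]]$, with $F\not\equiv0\pmod p$,
such that
\begin{align*}
1/\ell_{s/2}&\equiv F_0(\gamma^s-1)\pmod{p^{s-1}}
&&\text{for } s\equiv0 \pmod{p-1},\\
\ell_{s/2}&\equiv F(\gamma^s-1)\pmod{p^{s-1}}
&&\text{for } s\equiv2km \pmod{p-1}.
\end{align*}
Let $\lambda$ be the order of vanishing of $F$ modulo $p$ at $X=0$. It depends
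only on $p$, $k$ and the class of $m$.

For large $m$, choose consecutive multiples $j_0<\dots<j_\lambda$ of $h$ strictly
between $m/3$ and $m/2$. Put
$$
X_i=\gamma^{2kj_i}-1\in p\Z_p,\qquad a_i=\prod_{l\neq i}(X_i-X_l)^{-1}.
$$
The valuations of the $a_i$ do not depend on $m$. The divided difference
$\sum_ia_iX_i^r$ is zero for $r<\lambda$, and is the complete symmetric function
of degree $r-\lambda$ in the $X_i$ otherwise. Hence
\begin{equation}\label{divdiff}
\sum_ia_iG(X_i)\in[X^\lambda]G+p\Z_p\qquad\text{for all } G\in\Z_p[[X]].
\end{equation}

We have $\gamma^{2k(m-j_i)}-1=\gamma^{2km}(1+X_i)^{-1}-1$. The substitution
$X\mapsto\gamma^{2km}(1+X)^{-1}-1$ is an automorphism of $\Z_p[[X]]$, and it
preserves the order of vanishing modulo $p$. Now fix a monomial in the $v_a$ and
consider its coefficient in $U_{j_i}\Lambda_{m-j_i}$. By (\ref{Q}) and the two
congruences above, this coefficient is congruent modulo $p^{2kj_0-1}$ to
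$G(X_i)$, for a series $G\in\Z_p[[X]]$ independent of $i$. (The terms of
(\ref{Q}) with $p\mid b$ vanish to this modulus.) For the constant monomial we
can take $G=F(\gamma^{2km}(1+X)^{-1}-1)$, and then $[X^\lambda]G$ is a unit.

For large $m$ we have $a_ip^{2kj_0-1}\in p\Z_p$. So (\ref{divdiff}) shows that
$$
\Psi=\sum_ia_iU_{j_i}\Lambda_{m-j_i}
$$
lies in $R$, and that its constant term $c$ is a unit. Take $\varepsilon=1$,
$u_{j_i}=1$ and $t_{m-j_i}=a_i/c$. All these indices lie strictly between $m/3$
and $2m/3$, so the only partitions of $m$ which contribute to (\ref{Phi}) are the
$(j_i,m-j_i)$. Thus $\Phi=\Psi/c$.
\end{proof}

The bound on $m$ in this proof depends on $p$. To deal with all large primes at
once, we show that runs of bad integers cannot be too long. The argument is the
usual multiplicity estimate for exponential polynomials, carried out modulo $p$.
Put
$$
K=2^{k+1}k.
$$

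\begin{lemma}\label{gap}
Suppose that $1$ is good, and let $a\geq2$ be an integer with $Ka<p-1$.
Then there is a good $j$ with $a\leq j\leq2^ka$.
\end{lemma}

\begin{proof}
Let $N=Ka$ and work in $\overline{\F}_p[x]/(x^{N+1})$. As $N<p-1$, both
$e^{\theta x}$ and
$$
\frac{x}{\sinh x}=\sum_i(2-2^{2i})\frac{B_{2i}}{(2i)!}x^{2i}
$$
are defined in this ring. Let $\omega\in\overline{\F}_p$ be a primitive $2k$-th
root of unity, and put
$$
S(x)=\sum_{i=0}^{k-1}\frac{\omega^ix}{\sinh(\omega^ix)}.
$$
Only the powers $x^{2kj}$ occur in $S$. For $1\leq j\leq2^ka$, the coefficient of
$x^{2kj}$ is a unit times $\ell_{kj}$, so it is nonzero exactly when $j$ is good.

Suppose that the lemma fails. Then $S$ is represented by a polynomial with
$2\leq\deg S\leq2k(a-1)$. Expand the left side of the identity
$$
S(x)\prod_i\sinh(\omega^ix)-\sum_i\omega^ix\prod_{l\neq i}\sinh(\omega^lx)=0
$$
as $\sum_\theta T_\theta(x)e^{\theta x}$, with distinct
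$\theta\in\overline{\F}_p$ and polynomials $T_\theta$. The sum of
$\deg T_\theta+1$ over the nonzero $T_\theta$ is at most
$$
2^k\bigl(2k(a-1)+1\bigr)+2k\cdot2^{k-1}\leq N.
$$
The coefficient of $x^i$ in $x^be^{\theta x}$ is
$\frac{b!}{i!}\binom ib\theta^{i-b}$, and confluent Vandermonde matrices are
invertible. Hence the elements $x^be^{\theta x}$ with $b\leq\deg T_\theta$ are
linearly independent in our ring, and all $T_\theta$ must vanish.

Since $\deg S\geq2$, the coefficients of $x^{\deg S}$ in the $T_\theta$ come from
the first term alone. Their vanishing gives $\prod_i\sinh(\omega^ix)=0$. This is
false, since the product begins with a nonzero multiple of $x^k$.
\end{proof}

A good integer of size comparable to $m$ reduces the signature equation to one
of bounded degree.

\begin{lemma}\label{weil}
Suppose that $1$, $2$ and $j$ are good, where $2\leq j\leq m$, and let
$r=\lfloor m/j\rfloor$. If $p>m$ and $p>r^2$, then there is a $p$-solution.
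\end{lemma}

\begin{proof}
We take $u_1=1$ and $u_2,u_j\in\Z_p$. Since $p>m$, the series $\Phi$ lies in $R$
for every unit $\varepsilon$. By Hensel's lemma, it suffices to make
$[y^m]\exp\sum_iu_iy^i$ a nonzero square modulo $p$.

Let $f\in\F_p[T]$ have degree $r$, and suppose that it is not a constant times a
square. Weil's bound ([LN, Theorem 5.41]) says that
$|\sum_{t\in\F_p}(\frac{f(t)}p)|\leq(r-1)\sqrt p$. If $f$ took no nonzero square
value, the absolute value of the sum would be at least $p-r$, which exceeds
$(r-1)\sqrt p$ for $p>r^2$. So it is enough to specialize to such a polynomial.

For $i\leq m$ let
$$
H_i(X)=[y^i]\exp(y+Xy^2)=\sum_a\frac{X^a}{a!\,(i-2a)!}\ \in\F_p[X].
$$
It has degree $\lfloor i/2\rfloor$ and $H_i(0)\neq0$. Moreover
$$
H_i'=H_{i-2},\qquad iH_i=H_{i-1}+2XH_{i-2}.
$$
A multiple root of $H_i$ would be a nonzero common root of $H_i$ and $H_{i-1}$,
and then by descent a root of $H_0=1$. So $H_i$ is squarefree. If $j=2$ we take
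$f=H_m$.

Let $j\geq3$, and write $m=rj+\rho$ with $0\leq\rho<j$. With $u_2=X$ and $u_j=T$,
our polynomial is
$$
f(X,T)=\sum_{a=0}^rH_{m-aj}(X)\frac{T^a}{a!}
=\frac{H_\rho}{r!}\,T^r\Bigl(1+\sum_{a=1}^rA_aT^{-a}\Bigr),
\qquad A_a=\frac{r!}{(r-a)!}\,\frac{H_{\rho+aj}}{H_\rho}.
$$
If $r$ is odd, $f(0,T)$ has odd degree $r$ and we are done. Let $r$ be even, and
let $1+\sum_{a\geq1}C_aT^{-a}$ be the formal square root of the expression in
parentheses. Then $f$ is a constant times a square, as a polynomial in $T$, if
and only if $C_a=0$ for $r/2<a\leq r$. This criterion holds over $\F_p(X)$, and
after any specialization of $X$ with $H_\rho\neq0$.

If all these $C_a$ vanished in $\F_p(X)$, then $A_r$ would be a square. Since
$H_m$ is squarefree, it would divide $H_\rho$, which has smaller degree. Hence
$C_a\neq0$ for some $a$ with $r/2<a\leq r$. Now $C_a$ is a polynomial in the
$A_i$ which is homogeneous of weight $a$ when $A_i$ has weight $i$. So
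$H_\rho^aC_a$ is a polynomial in $X$ of degree at most $a(\rho+j)/2$. Its product
with $H_\rho$ is nonzero and has degree at most
$$
\frac{r(\rho+j)+\rho}2=\frac{m+r\rho}2\leq m<p.
$$
This product is therefore nonzero at some $X_0\in\F_p$, and $f(X_0,T)$ is the
required polynomial.
\end{proof}

\begin{prop}\label{most}
Suppose that $p>K^2$ and that $1$ and $2$ are good. Then there is a $p$-solution
for every $m$.
\end{prop}

\begin{proof}
For $m=1$ use Lemma \ref{large}. Let $m\geq2$. If $p\leq2m+1$, the largest
multiple of $(p-1)/2$ not exceeding $m$ is good and is greater than $m/2$.
So Lemma \ref{large} applies with $i=1$.

Let $p>2m+1$. If $m<K$, apply Lemma \ref{weil} with $j=2$. If $m\geq K$, put
$a=\lfloor2m/K\rfloor$. Then $a\geq2$, $a\geq m/K$ and $Ka\leq2m<p-1$.
Lemma \ref{gap} gives a good $j$ with $a\leq j\leq2^ka\leq m$. Since
$\lfloor m/j\rfloor\leq K$, Lemma \ref{weil} applies.
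\end{proof}

\section{Existence of $\QP^n_d$}

We now put the local results together.

\begin{theorem}\label{main}
Let $d$ and $n$ be even. If a $\QP^n_d$ exists, then $m\in\Sigma_k$ in the
notation {\rm(\ref{km})}, and in particular {\rm(\ref{cond})} holds. Conversely,
for every even $d$ there is $n_0(d)$ such that a $\QP^n_d$ exists for all even
$n\geq n_0(d)$ satisfying {\rm(\ref{cond})}.
\end{theorem}

\begin{proof}
Write $w=w(d)$. Since $d/k$ is a power of $2$, the number $w$ is the minimum of
$\alpha(kj)$ over odd $j$. Condition (\ref{cond}) says that $2^{w-1}$ divides $m$.
Every $g_j$ is divisible by $2^{w-1}$, some $g_j$ is not divisible by $2^w$, and
$g_1$ is a power of $2$. So the greatest common divisor of $\Sigma_k$ is
$2^{w-1}$, and $\Sigma_k$ contains all large multiples of this number. The first
assertion is trivial for $km=1$, and follows from Propositions \ref{global} and
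\ref{nec} otherwise.

Let $m$ be a large multiple of $2^{w-1}$. The numbers $2^ag_1$ and $2^ag_3$ include
all large numbers of the forms $2^s$ and $3\cdot2^s$. Consecutive such numbers have
ratio at most $3/2$, so one of them, say $h$, satisfies $m/2<h\leq3m/4$. Then
$m-h$ is a large multiple of $2^{w-1}$, and lies in $\Sigma_k$.
Proposition \ref{two} gives a $2$-solution.

Proposition \ref{most} covers all odd primes except those which are at most $K^2$
or divide the numerator of $\ell_k$ or of $\ell_{2k}$. These form a finite set
which does not depend on $m$. For large $m$ they are covered by
Proposition \ref{fixed}. We conclude by Proposition \ref{global}.
\end{proof}

For small $d$, the remaining primes can be examined directly. Recall that the
index of irregularity of $p$ is the number of even $s$ with $2\leq s\leq p-3$ and
$p\mid B_s$. We use the following facts from the tables in [Wa] and [Wag].
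\begin{itemize}
\item The irregular primes below $157$ are $37,59,67,101,103,131,149$. Each has
index $1$.
\item The only even $s\leq128$ with $691\mid B_s$ is $12$, and the only one with
$3617\mid B_s$ is $16$.
\item Every prime below $125000$ has index at most $5$.
\end{itemize}

\begin{theorem}\label{small}
A $\QP^n_8$ and a $\QP^n_{16}$ exist for every $n\geq1$. A $\QP^n_{12}$ exists if
and only if $n\neq2$. A $\QP^n_6$ exists if and only if $n$ is odd, or
$4\mid n$ and $n\neq4$.
\end{theorem}

\begin{proof}
Odd $n$ are covered by rational surgery with all Pontryagin classes zero, as
recalled in the introduction. Let $n$ be even, so that $k\in\{2,3,4\}$. We may
assume that $m$ is even: this is automatic for $d\neq6$, and is necessary for
$d=6$ by Theorem \ref{main}, as $w(6)=2$. The odd parts of the numerators of
$|\ell_k|$ and $|\ell_{2k}|$ are as follows.
$$
\begin{array}{c|c|c}
k & \ell_k & \ell_{2k}\\ \hline
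2 & 7 & 127\\
3 & 31 & 23\cdot89\cdot691\\
4 & 127 & 7\cdot31\cdot151\cdot3617
\end{array}
$$

Let $m=2$. For $k=2$ we have the Cayley plane, and for $k=4$ the manifold of [Su].
For $k=3$, a $691$-solution would satisfy
$$
1=\ell_6\,\varepsilon^2t_2+\tfrac12(\varepsilon\ell_3t_1)^2,
\qquad \varepsilon^2t_2=\int\ph_6\in\Z_{691}.
$$
Then $2$ would be a square modulo $691$. It is not, since $691\equiv3\pmod8$.

It remains to find $p$-solutions for all $p$ when $m\geq4$ is even. Since $g_1$ is
$1$ or $2$, Proposition \ref{two} applies with $h$ the largest power of $2$ not
exceeding $m$. So let $p$ be odd.

If $j$ is bad, then $p-1\nmid2kj$, and either $p\mid2^{2kj-1}-1$ or $p$ divides
$B_{2kj}/2kj$. We say that $j$ is of the first or second kind accordingly. If
some integer is of the first kind, the order of $2$ modulo $p$ is prime to $2k$,
and is at least $3$. The difference of two integers of the first kind is a
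multiple of this order. By Kummer's congruences, $j$ is of the second kind only
if $p\mid B_s$, where $s$ is the residue of $2kj$ modulo $p-1$.

Suppose first that $1$ is bad. By the table, $p=2^{2k-1}-1$ and $p$ is regular.
So $j$ is bad exactly when $j\equiv1\pmod{2k-1}$. If $m$ is good,
Lemma \ref{large} applies. If $m$ is bad, then $2$ and $m-2$ are good, and the
same lemma applies unless $m=4$. In that case $k=2$ and $p=7$. We take $u_2=1$
and $\varepsilon\in\Z_7$ with $\varepsilon^2=2$, so that $\Phi=U_2^2$.

Suppose now that $1$ is good. By Lemma \ref{large} we may assume that all $j$ with
$m/2<j\leq m$ are bad. Then no $j\leq m$ has $p-1\mid2kj$, since a multiple of it
would lie in this range. In particular $p>2m+1$, and the numbers $2kj$ with
$1\leq j\leq m$ are distinct modulo $p-1$. One of $m-1$ and $m$ is of the second
kind, so $p$ is irregular.

If $2$ is bad, the table gives $(k,p)=(3,691)$ or $(4,3617)$. If $2$ is good, we
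may assume by Proposition \ref{most} that $p\leq K^2\leq16384$. In both cases $p$
has index at most $5$. Among nine consecutive integers at most three are of the
first kind, so we must have $m\leq16$. Thus some $j$ with $3\leq j\leq16$ is of
the second kind, which excludes $(3,691)$ and $(4,3617)$. Hence $2$ is good.

If $m\leq12$, then $p\geq37>(m/2)^2$. If $m=14$ or $16$, there are seven
consecutive bad integers not exceeding $m$. Then $p$ has index at least $4$, so
$p\geq157>(m/2)^2$. In either case Lemma \ref{weil} applies with $j=2$.
\end{proof}

\begin{remark}
For planes, the condition $2\in\Sigma_k$ says that $\alpha(k)\leq2$. This is the
restriction found in [FS], so the first half of Theorem \ref{main} extends it to
all even $n$. The case $(k,m)=(3,2)$ shows that the second half cannot hold for
all $n$. For values of $d>4$ other than those in Theorem \ref{small}, our results
leave finitely many $n$ undecided, and we have not computed $n_0(d)$.
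\end{remark}

\end{document}
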